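\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ow}{\overline{w}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Second-Order Term of Plotkin-like Bounds in the Lee Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B05, 94B65}
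\keywords{ring-linear code, Lee distance, Plotkin bound, optimal codes, positive definite functions}

\begin{document}

\begin{abstract}
Byrne and Weger proved that a linear code of length $n$ and rank $K$ over $\Z/p^s\Z$ has minimum Lee distance at most $A(n-K+1)$, where $A$ is the average weight of the non-zero elements of the minimal ideal. We show that the term $K-1$ can be replaced by $\frac14\sqrt{nK}$ if $K\ge3$ and by $\frac12n^{1/3}$ if $K=2$, and that both expressions are best possible up to logarithmic factors. We then determine, for all $p$, $s$, $K$ and all $n<p^K/12$, the gap between the optimal minimum Lee distance and the Plotkin bound up to a factor $n^{o(1)}$. Finally, we show that the normalized gap is polylogarithmic in $p^K$ once $n$ exceeds $p^K$ by a polylogarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bound on the minimum distance is most useful when one knows how close codes can come to it. In the Hamming metric the Singleton bound is attained over all large fields, and the Plotkin bound is nearly attained by all sufficiently long optimal codes of a given dimension. In the Lee metric much less is known. Byrne and Weger \cite{BW} found that the Singleton-like bounds for this metric are hardly ever attained. Extending work of Wyner and Graham \cite{WG} and of Chiang and Wolf \cite{CW}, they proved that a linear code $\cC\subseteq(\Z/p^s\Z)^n$ of rank $K$ satisfies
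\begin{equation}\label{eq:BW}
d_L(\cC)\le A\,(n-K+1),\qquad
A=\begin{cases}p^{s-1}(p+1)/4&\text{if $p$ is odd},\\ 2^{s-1}&\text{if }p=2.\end{cases}
\end{equation}
Further bounds were given by Bariffi and Weger \cite{BaW} and by Alderson \cite{Ald}. The latter are the strongest refinements of \eqref{eq:BW} known to us, and they lower the factor $n-K+1$ by at most $2+n/p$.

The first question we address is by how much \eqref{eq:BW} can be improved. In Corollary \ref{cor:uniform} we prove, for all $p$, $s$ and $n$, that
\[
d_L(\cC)\le A\left(n-\tfrac14\sqrt{nK}\right)\quad\text{if }K\ge3,\qquad\quad
d_L(\cC)\le A\left(n-\tfrac12n^{1/3}\right)\quad\text{if }K=2.
\]
Corollary \ref{cor:sharp} shows that neither saving can be increased by more than a logarithmic factor. In particular, rank two really is exceptional.

We then ask for the optimal bound for each individual ring. Let $N=p^K$, let $\ow_p$ be the average Lee weight of $\F_p$, and write the largest possible minimum Lee distance as $p^{s-1}\ow_p\big(\frac{N}{N-1}n-\Gamma\big)$, so that the Plotkin bound reads $\Gamma\ge0$. Our main result, Theorem \ref{thm:main}, gives
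\[
\Gamma=n^{o(1)}\cdot\begin{cases}
\min\{n,\sqrt{n\log N}\}&\text{if }n\le N^{2/3},\\
N/n&\text{if }N^{2/3}\le n\le N^{3/4},\\
n^{1/3}&\text{if }N^{3/4}\le n<N/12,
\end{cases}
\]
uniformly in $p$, $s$ and $K$, and $\Gamma=O(\log^7N)$ once $n$ exceeds a constant multiple of $N\log^7N$. The lengths between $N/12$ and this last threshold are not settled here.

The upper bounds on $d_L$ adapt known methods. Two of them are explicit solutions of Delsarte's linear program \cite{Del}, modelled on \cite{MRRW,Lev}. The three ranges above were found for the second eigenvalue of dense regular graphs by Balla \cite{Bal}, by Ihringer \cite{Ihr} and by R\"aty, Sudakov and Tomon \cite{RST}; see also \cite{BRST}. For $p=2$ our inequalities are essentially contained in these works and in \cite{MRRW,Lev,Tie}. The extremal examples in \cite{RST} are particular strongly regular graphs and their subgraphs, and they do not provide linear codes with prescribed $p$, $K$ and $n$. Our main new tool is a way of transferring the cone over an elliptic quadric from one characteristic to another, and of then adjusting the length, while keeping a one-sided bound on the Fourier coefficients.

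Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:init} translates the problem into Fourier analysis. We review the existing bounds in Section \ref{sec:overview} and prove the new ones in Section \ref{sec:new}. Section \ref{sec:constr} contains the constructions. In Section \ref{sec:optimal} we combine the two to estimate the minimum distance of optimal codes.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be a prime, and let $s\ge1$, $q\ge2$ and $n\ge K\ge1$ be integers. Logarithms are natural unless a base is shown, and all implied constants are absolute.

The Lee weight of $a\in\{0,\ldots,q-1\}=\Z/q\Z$ is $w_L(a)=\min\{a,q-a\}$, and it is extended additively to $(\Z/q\Z)^n$. Its average over $\Z/q\Z$ is $\ow_q=(q^2-1)/(4q)$ for odd $q$ and $\ow_q=q/4$ for even $q$. Thus the constant in \eqref{eq:BW} is $A=p^{s-1}\ow_p\,p/(p-1)$. A linear code is a submodule $\cC\subseteq(\Z/q\Z)^n$, its rank is the least size of a generating set, and $d_L(\cC)$ is the least Lee weight of a non-zero codeword.

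Following \cite{Ald}, let $\Phi(n,K,p^s)$ be the largest value of $d_L(\cC)$ over all linear codes $\cC\subseteq(\Z/p^s\Z)^n$ of rank $K$. We call a code attaining this value \emph{optimal}. The following reduction underlies \cite{BW,Ald}.

\begin{lemma}\label{lem:socle}
We have $\Phi(n,K,p^s)=p^{s-1}\Phi(n,K,p)$.
\end{lemma}

\begin{proof}
The map $\F_p\to\Z/p^s\Z$, $a\mapsto p^{s-1}a$, multiplies Lee weights by $p^{s-1}$. It sends each $[n,K]$ code over $\F_p$ to a code of rank $K$. Conversely, the socle $\{c\in\cC\mid pc=0\}$ of a code $\cC$ of rank $K$ is the image of an $[n,K]$ code over $\F_p$.
\end{proof}

\begin{definition}
Let $N=p^K$. We define $\lambda$, $\Gamma$ and $\Delta$ by
\[
\Phi(n,K,p^s)=p^{s-1}\ow_p\,(n-\lambda)=p^{s-1}\ow_p\left(\frac{N}{N-1}\,n-\Gamma\right)=A\,(n-\Delta).
\]
\end{definition}

By Lemma \ref{lem:socle} these numbers depend only on $(n,K,p)$. They satisfy
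\begin{equation}\label{eq:relations}
\Gamma=\lambda+\frac{n}{N-1},\qquad \Delta=\lambda+\frac{n-\lambda}{p}.
\end{equation}
Passing to subcodes shows that $\Delta$ is non-decreasing in $K$, and shortening gives
\begin{equation}\label{eq:shorten}
\Delta(n,K,p)\ge j+\Delta(n-j,K-j,p)\qquad\text{for }0\le j<K.
\end{equation}

Let $G$ be a finite abelian group with trivial character $\chi_0$. For $f\colon G\to\mathbb{R}$ we write $\widehat f(\chi)=\sum_xf(x)\chi(x)$ and $\|f\|_1=\sum_x|f(x)|$, and $\E f$ is the average of $f$. The indicator function of a set $I$ is $1_I$, we put $\delta_x=1_{\{x\}}$, and $*$ denotes convolution.

\begin{definition}
A function $f\colon G\to\mathbb{R}$ is \emph{positive definite} if $\widehat f(\chi)\ge0$ for all $\chi$, that is, if it is a non-negative combination of characters. We write $f\succeq f'$ if $f-f'$ is positive definite.
\end{definition}

We will use the following immediate consequences without comment. Sums, products and pull-backs under homomorphisms of positive definite functions are positive definite, and so are indicator functions of subgroups. A positive definite $f$ is even and satisfies $|f|\le f(0)$ and $f\succeq\E f$. Its average over any subgroup is at least $\E f$.

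\section{Initial Observations}\label{sec:init}

Define $g=1-w_L/\ow_q$ on $\Z/q\Z$, and on $(\Z/q\Z)^n$ let
\[
F(x)=\sum_{i=1}^ng(x_i)=n-\frac{w_L(x)}{\ow_q}.
\]
All of our upper bounds rest on the next lemma.

\begin{lemma}\label{lem:g}
The function $g$ is positive definite, with $g(0)=1$, $\E g=0$ and $v:=\E g^2\ge1/3$. Consequently, $F\succeq0$ and $F^2\succeq n/3$.
\end{lemma}

\begin{proof}
If $I=\{1,\ldots,\lfloor q/2\rfloor\}$, then $|I|-w_L(a)=|I\cap(I+a)|=(1_I*1_{-I})(a)$. Hence $\widehat g(\chi)\ge0$ for $\chi\ne\chi_0$, while $\widehat g(\chi_0)=0$ by definition. The average of $w_L^2$ is $(q^2-1)/12$ for odd $q$ and $(q^2+2)/12$ for even $q$. In both cases it exceeds $\frac43\ow_q^2$, so $v\ge1/3$. Finally, $F^2\succeq\E F^2=vn$.
\end{proof}

For the constructions we describe a code by the columns of a generator matrix. A \emph{multiset} in $V=\F_p^K$ is a function $m\colon V\to\Z_{\ge0}$. Its size is $|m|=\sum_xm(x)$, and we set
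\[
\beta(m)=\max_{\chi\ne\chi_0}\re\widehat m(\chi).
\]
Adding or deleting one point changes $\beta(m)$ by at most $1$.

\begin{lemma}\label{lem:multiset}
If $m$ is a multiset of size $n$ in $V$, then $\lambda(n,K,p)\le\beta(m)$.
\end{lemma}

\begin{proof}
If the support of $m$ does not span $V$, then $\beta(m)=n\ge\lambda$. Otherwise, let $G$ be the generator matrix whose columns are the points of $m$. By Lemma \ref{lem:g} we have $g(a)=\sum_{t\ne0}\gamma_te^{2\pi i ta/p}$ with $\gamma_t\ge0$ and $\sum_t\gamma_t=1$. Hence, for $u\ne0$, the number $F(uG)$ is a convex combination of values $\re\widehat m(\chi)$ with $\chi\ne\chi_0$. It follows that $w_L(uG)\ge\ow_p(n-\beta(m))$.
\end{proof}

\section{Overview of Existing Bounds}\label{sec:overview}

We restate the known bounds in our notation. The first is the Plotkin bound for the Lee metric, applied to the socle.

\begin{theorem}[\cite{WG}]\label{thm:WG}
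We have $\Gamma\ge0$. In particular, $\Delta\ge n/(p+1)$ if $K\ge2$.
\end{theorem}

\begin{theorem}[\cite{BW}]\label{thm:BW}
We have $\Delta\ge K-1$.
\end{theorem}

This is \eqref{eq:BW}. In \cite{BW} it is written with $\lfloor A\rfloor$ in place of $A$. The code $\langle(1,2)\rangle\subseteq\F_5^2$ shows that the floor has to be dropped, and the corrected form appears in \cite{Ald}.

\begin{theorem}[\cite{Ald}]\label{thm:Ald}
Let $K\ge2$ and $\mu=A/p^{s-1}$. Then $\Phi(n,K,p)$ is at most
\begin{enumerate}
\item $\mu\big(n-K+1-\big\lfloor\frac{n-K+1}{p+1}\big\rfloor\big)$ in all cases,
\item $\mu(n-K)$ if $n>\max\{K,p\}+1$,
\item $\mu(n-K+1)\frac{p-1}{p}+1$ if $K<n\le p+1$.
\end{enumerate}
\end{theorem}

Even after rounding, none of these gives a lower bound on $\Delta$ larger than $K+1+n/p$. The bounds of \cite{BaW} that improve on \eqref{eq:BW} use more information on the code than its length and rank. The Elias bound \cite{Ber} is effective when $\log N$ is comparable to $n$, but the lower bound it gives on $\lambda$ is only $O(\log N)$. For small parameters, linear and semidefinite programming bounds have been computed in \cite{AT,Pol}.

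\section{New Bounds}\label{sec:new}

For $0\le k\le n$, let $\theta_k$ be the largest eigenvalue of the symmetric tridiagonal matrix of order $k+1$ with zero diagonal and off-diagonal entries $a_j=\sqrt{j(n-j+1)}$, $1\le j\le k$. Let
\[
B_k=\sum_{j=0}^k\binom nj3^j.
\]
We have $\theta_0=0$, $\theta_1=\sqrt n$ and $\theta_2=\sqrt{3n-2}$. The last $2\times2$ principal submatrix shows that $\theta_k\ge a_k$ for $k\ge1$.

The case $k=0$ of the following theorem is the bound of Wyner and Graham. The proof follows the eigenvector approach of \cite{BN,NS} to the bound of \cite{MRRW}. Lemma \ref{lem:g} is what makes the result uniform in $q$.

\begin{theorem}\label{thm:LP}
Let $\cC\subseteq(\Z/q\Z)^n$ be a linear code and let $0\le k\le n$ satisfy $B_k<|\cC|$. Then
\[
d_L(\cC)\le\ow_q\,\frac{n-\theta_k/\sqrt3}{1-B_k/|\cC|}.
\]
\end{theorem}

\begin{proof}
Let $e_j$ be the $j$-th elementary symmetric polynomial in $g(x_1),\ldots,g(x_n)$, with $e_{-1}=e_{n+1}=0$. Since $g^2\succeq v$, we have
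\[
Fe_j=(j+1)e_{j+1}+\sum_{|S|=j-1}\ \prod_{i\in S}g(x_i)\sum_{i\notin S}g(x_i)^2\ \succeq\ (j+1)e_{j+1}+v(n-j+1)e_{j-1}.
\]
The functions $u_j=\binom nj^{-1/2}v^{-j/2}e_j$, $0\le j\le n$, are positive definite and orthonormal with respect to $\E$. They satisfy $u_j(0)^2\le\binom nj3^j$ and
\[
Fu_j\succeq\sqrt v\,(a_{j+1}u_{j+1}+a_ju_{j-1}).
\]
Let $(z_0,\ldots,z_k)$ be a non-negative unit eigenvector for $\theta_k$, and put $U=\sum_jz_ju_j$ and $t=\theta_k/\sqrt3$. Then $U\succeq0$, $\E U^2=1$ and $FU\succeq tU$. By the Cauchy--Schwarz inequality, $U(0)^2\le B_k$. Since $(F-t)U^2$ and $U^2$ are positive definite, we get
\[
\sum_{c\in\cC}(F(c)-t)U(c)^2\ge0,\qquad\sum_{c\in\cC}U(c)^2\ge|\cC|.
\]
Write $d_L(\cC)=\ow_q(n-y)$, so that $F(c)\le y$ for all non-zero $c\in\cC$. If $y\le t$, then
\[
(t-y)|\cC|\le\sum_{c\in\cC}(F(c)-y)U(c)^2\le(n-y)B_k.
\]
The inequality between the outer terms also holds if $y>t$. It rearranges to $(n-y)(1-B_k/|\cC|)\le n-t$.
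\end{proof}

For codes that are small compared to their length we use a cubic polynomial, as in Levenshtein's third bound \cite{Lev}.

\begin{theorem}\label{thm:cubic}
Let $\cC\subseteq(\Z/q\Z)^n$ be a non-zero linear code and let $t\ge0$ be a real number with $d_L(\cC)\ge\ow_q(n-t)$. Then
\[
|\cC|\,(n-3t^2)\le3n^2(3t+2).
\]
\end{theorem}

\begin{proof}
We may assume that $3t^2<n$. Then $b=(n+t)/(1+3t)$ is at least $t$. Let $f=(F-t)(F+b)^2$ and $\gamma=(2b-t)n/3-tb^2$. Lemma \ref{lem:g} gives $F^2\succeq n/3$ and $F^3\succeq nF/3$, so that
\[
f=F^3+(2b-t)F^2+(b^2-2bt)F-tb^2\ \succeq\ \left((b-t)^2+\frac n3-t^2\right)F+\gamma\ \succeq\ \gamma.
\]
As $f\le0$ on the non-zero codewords, we obtain $|\cC|\gamma\le\sum_{c\in\cC}f(c)\le(n-t)(n+b)^2$. With $D=3tn+2n+t$ we have
\[
n+b=\frac D{1+3t},\qquad\gamma=\frac{(n-3t^2)D}{3(1+3t)^2}.
\]
Hence $|\cC|(n-3t^2)\le3(n-t)D\le3n^2(3t+2)$.
\end{proof}

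The third bound uses a Krein-type condition, as do the results on graphs in \cite{Bal,Ihr,RST}.

\begin{theorem}\label{thm:krein}
If $6n<N$, then
\[
\Gamma^3\ge\frac n9\left(1-\frac{3n}{N-1}\right)\left(1-\frac{6n}{N-1}\right).
\]
In particular, $\Gamma\ge\frac13n^{1/3}$ whenever $12n<N$.
\end{theorem}

\begin{proof}
Let $\cC$ be an optimal $[n,K]$ code over $\F_p$. Replacing a zero column of a generator matrix by a non-zero one does not decrease any weight, so we may assume that no coordinate vanishes on $\cC$. Expand $F|_\cC=\sum_\chi\omega(\chi)\chi$ in the characters of $\cC$, and put $S_j=\sum_\chi\omega(\chi)^j$. By Lemma \ref{lem:g} we have $\omega\ge0$, $\omega(\chi_0)=0$, $S_1=n$ and $y:=S_2/n\ge1/3$.

The function $\phi=\lambda-F+(n-\lambda)\delta_0$ is non-negative on $\cC$. Let $\varepsilon=n/(N-1)$. By \eqref{eq:relations}, the coefficient of $\chi_0$ in $\phi$ is $(1-1/N)\Gamma$, and that of any other $\chi$ is $\varepsilon-\Gamma/N-\omega(\chi)$. The sum of the cubes of all coefficients equals
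\[
N^{-2}\sum_{c+c'+c''=0}\phi(c)\phi(c')\phi(c'')\ge0.
\]
Using $\Gamma\ge0$ and $S_1S_3\ge S_2^2$, we deduce that
\[
\Gamma^3\ge\sum_{\chi\ne\chi_0}(\omega(\chi)-\varepsilon)^3=S_3-3\varepsilon S_2+2\varepsilon^2n\ge n(y-\varepsilon)(y-2\varepsilon).
\]
Since $2\varepsilon\le1/3\le y$, the first claim follows. If $12n<N$, it gives $\Gamma^3\ge n/24$.
\end{proof}

We can now improve \eqref{eq:BW} without any hypothesis on the ring.

\begin{corollary}\label{cor:uniform}
Let $\cC\subseteq(\Z/p^s\Z)^n$ be a linear code of rank $K$. Then
\[
d_L(\cC)\le\begin{cases}
A\left(n-\frac12n^{1/3}\right)&\text{if }K=2,\\[3pt]
A\left(n-\max\left\{\sqrt{n/3},\ \frac14\sqrt{nK}\right\}\right)&\text{if }K\ge3.
\end{cases}
\]
\end{corollary}

\begin{proof}
We have to bound $\Delta$ from below. Put $y=(n-\lambda)/p>0$, so that $\Delta=\lambda+y$. We use Theorems \ref{thm:WG} and \ref{thm:BW} in the form $p+1\ge n/\Delta$ and $\Delta\ge K-1$. If $\lambda<0$, then Theorem \ref{thm:cubic} with $t=0$ gives $p^K\le6n$. If $\lambda\ge0$, then it gives
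\begin{equation}\label{eq:cubicy}
\left(\frac{n-\lambda}y\right)^K(n-3\lambda^2)\le3n^2(3\lambda+2).
\end{equation}

Let $K=2$ and suppose that $n\ge8\Delta^3$, so that $n\ge8\Delta^2\ge8$. If $\lambda<0$, then
\[
n\le\Delta(p+1)\le\sqrt{n/8}\,(\sqrt{6n}+1)\le\left(\tfrac{\sqrt3}2+\tfrac18\right)n<n.
\]
So $\lambda\ge0$. Since $(1-\lambda/n)^2(n-3\lambda^2)\ge n-3\lambda^2-2\lambda$, inequality \eqref{eq:cubicy} yields
\[
n\le9\lambda y^2+(6y^2+3\lambda^2+2\lambda)\le\tfrac43\Delta^3+6\Delta^2<8\Delta^3,
\]
where we used $\lambda y^2\le\frac4{27}\Delta^3$ and $\lambda\le\lambda\Delta$. This is a contradiction.

Let $K=3$ and suppose that $n>3\Delta^2\ge12$. Then $p+1>\sqrt{3n}>6$, so $p^3>2(p+1)^2>6n$ and thus $\lambda\ge0$. We have $n-3\lambda^2>3y(y+2\lambda)$. Moreover, $\lambda<\sqrt{n/3}<n/6$ gives $(n-\lambda)^3>n^3/2>\frac32\Delta^2n^2$. Hence \eqref{eq:cubicy} implies
\[
3\Delta^2\lambda+\tfrac32\Delta^2y<3y^2\lambda+2y^2,
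\]
which is impossible as $\Delta\ge\max\{y,2\}$. By monotonicity, $\Delta\ge\sqrt{n/3}$ for all $K\ge3$. This settles the cases $K\le5$.

Finally, let $K\ge6$ and suppose that $\Delta<\frac14\sqrt{nK}$. From $\Delta\ge K-1$ we get $n>11K$. Then $p+1>4\sqrt{n/K}>13$, so $p\ge13$ and $p^2\ge(13/14)^2(p+1)^2>13n/K$. For $k=\lceil K/5\rceil$ we obtain
\[
B_k\le\left(\frac{3en}k\right)^k\le\left(\frac{41n}K\right)^k\le\left(\frac{41p^2}{13}\right)^k\le p^{5k/2}\le p^{K/2+2}\le p^{K-1}.
\]
Theorem \ref{thm:LP} now gives $n-\Delta=(1-1/p)(n-\lambda)\le n-\theta_k/\sqrt3$. However, $\theta_k^2\ge k(n-k+1)\ge\frac K5\cdot\frac{54}{55}n>\frac3{16}nK$, and this is again a contradiction.
\end{proof}

\begin{remark}
By \eqref{eq:shorten}, each bound may be applied with $(n-j,K-j)$ in place of $(n,K)$. For instance, if $K\ge3$ and $r=n-K+3$, then $d_L(\cC)\le A(r-\sqrt{r/3})$. This is smaller than \eqref{eq:BW} as soon as $n-K\ge10$, whatever the rate.
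\end{remark}

\begin{example}
Let $n=100$, $K=3$ and $p^s=101$. Theorems \ref{thm:WG}, \ref{thm:BW} and \ref{thm:Ald} bound the minimum Lee distance by $2524$, $2499$ and $2475$, respectively. Theorem \ref{thm:LP} with $k=2$ gives $2376$.
\end{example}

\section{Constructions}\label{sec:constr}

In this section $V=\F_p^K$ and
\begin{equation}\label{eq:L}
\Lambda=\log(4N),\qquad L=\Lambda\cdot\min\{p,(\log4p)^K\}.
\end{equation}
We use Hoeffding's inequality \cite{Hoe}: a sum of $S$ independent random variables with values in $[-1,1]$ exceeds its mean by at least $t$ with probability at most $e^{-t^2/(2S)}$. Applied to $n$ uniformly random points of $V$ and each of the $N-1$ non-trivial characters, it gives a multiset with $\beta(m)\le\sqrt{2n\log N}$. By Lemma \ref{lem:multiset} we obtain the Gilbert--Varshamov-type estimate
\begin{equation}\label{eq:random}
\lambda\le\min\{n,\sqrt{2n\log N}\}.
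\end{equation}
Our aim is to do much better for $n>N^{2/3}$.

\subsection{Positive Definite Multisets}

\begin{lemma}\label{lem:sample}
Let $X_1,\ldots,X_r$ be random variables on a finite probability space, with values in $[-1,1]$ and with means at least $\eta>0$. Let $S=\lceil8\eta^{-2}\log(2r)\rceil$. Then there are outcomes $\omega_1,\ldots,\omega_S$ such that $\sum_jX_i(\omega_j)\ge1$ for every $i$.
\end{lemma}

\begin{proof}
Choose the $\omega_j$ independently. Each sum is smaller than $S\eta/2$ with probability at most $e^{-S\eta^2/8}\le1/(2r)$, and $S\eta/2\ge1$.
\end{proof}

The next lemma is a form of the abelian case of the Alon--Roichman theorem \cite{AR}.

\begin{lemma}\label{lem:laplace}
On every finite abelian group $G\ne0$ there is an even function $\sigma\colon G\to\Z$ with $\widehat\sigma(\chi_0)=0$, $\widehat\sigma(\chi)\ge1$ for all $\chi\ne\chi_0$, and $\|\sigma\|_1=O(\log|G|)$.
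\end{lemma}

\begin{proof}
For uniform $y\in G$ and $\chi\ne\chi_0$, the variable $(1-\re\chi(y))/2$ has mean $1/2$. Let $y_1,\ldots,y_S$ be given by Lemma \ref{lem:sample} and put $\sigma=\sum_j(2\delta_0-\delta_{y_j}-\delta_{-y_j})$.
\end{proof}

We now introduce a random interval. Let $1\le T\le Z$ be integers. An interval of length $t$ in $\Z/Z\Z$ is a set of $t$ consecutive residues. The characters of $\Z/Z\Z$ are $\chi_\alpha(x)=e^{2\pi i\alpha x}$ with $\alpha\in\frac1Z\Z/\Z$. Write $\|\alpha\|$ for the distance from $\alpha$ to $\Z$ and put
\[
D(\alpha)=\min\{T,1/(2\|\alpha\|)\}\ge1.
\]
Every interval $I$ of length at most $T$ satisfies $|\widehat{1_I}(\chi_\alpha)|\le D(\alpha)$. Let $I_t=\{-a,\ldots,t-1-a\}$, with $a$ uniform in $\{0,\ldots,t-1\}$. The expected value of $\widehat{1_{I_t}}(\chi_\alpha)$ is the Fej\'er kernel $\sin^2(\pi t\alpha)/(t\sin^2\pi\alpha)$. This is always non-negative, and it is at least $4t/\pi^2$ if $t\le D(\alpha)$. Now let $I=I_t$, where $t$ is uniform among the powers of two in $[1,T]$. One such power lies in $(D(\alpha)/2,D(\alpha)]$, and hence
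\begin{equation}\label{eq:interval}
\E\,\widehat{1_I}(\chi_\alpha)\ge\frac{D(\alpha)}{5\log_2(2Z)}\qquad\text{for all }\alpha.
\end{equation}

Belov and Konyagin \cite{BK} showed that a non-negative cosine polynomial with non-negative integer coefficients can have a constant term that is only polylogarithmic in the sum of its coefficients. The case $K=1$ of the next lemma is a weaker form of their theorem. We include a proof because the same idea is needed in Lemma \ref{lem:coupling}.

\begin{lemma}\label{lem:BK}
There is a positive integer $R=O(\Lambda^7)$ such that for every integer $r\ge0$ there is a positive definite multiset $\rho$ in $V$ with $|\rho|=r$ and $\rho(0)\le R+\lfloor r/N\rfloor$.
\end{lemma}

\begin{proof}
After adding a constant function, we may assume that $r<N$. First let $K=1$ and $Z=p$. For $1\le T\le p$, apply Lemma \ref{lem:sample} to the variables $\re\widehat{1_I}(\chi_\alpha)/D(\alpha)$. By \eqref{eq:interval} we get $S=O(\log^32p)$ intervals $I^{(j)}$, with $S$ independent of $T$, such that $b_T=\sum_j(1_{I^{(j)}}+1_{-I^{(j)}})$ satisfies $\widehat{b_T}(\chi_\alpha)\ge2D(\alpha)$. Thus $b_T$ is positive definite, $b_T(0)=2S$ and $2T\le|b_T|\le2ST$.

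We build $\rho$ greedily. If the missing size is $r'\ge2S$, we add $b_T$ with $T=\lfloor r'/(2S)\rfloor$, whose size lies between $r'/(2S)$ and $r'$. After $O(S\log p)$ steps we have $r'<2S$, and we add $r'\delta_0$. The result $\rho_r$ satisfies $\rho_r(0)=O(S^2\log p)=O(\log^72p)$.

For general $K$, write $r=\sum_{j=1}^Kr_jp^{j-1}$ with $0\le r_j<p$ and take
\[
\rho(x)=\sum_{j=1}^K\rho_{r_j}(x_j)\prod_{i>j}\delta_0(x_i).
\]
This multiset is positive definite of size $r$, and $\rho(0)=O(K\log^72p)=O(\Lambda^7)$.
\end{proof}

Deleting such a multiset from copies of $V$, in the manner of Solomon and Stiffler \cite{SS}, gives long codes that are very close to the Plotkin bound.

\begin{proposition}\label{prop:long}
If $n\ge RN$, then $\Gamma\le2R+2$.
\end{proposition}

\begin{proof}
Appending all $N-1$ non-zero columns to a generator matrix increases the weight of each non-zero codeword by $N\ow_p$. Hence $\Gamma(n+N-1,K,p)\le\Gamma(n,K,p)$, and we may assume that $n<(R+1)N$. Let $j=\lceil n/N\rceil\ge R$ and let $\rho$ be given by Lemma \ref{lem:BK} for $r=jN-n<N$. Then $m=j-\rho$ is a multiset of size $n$ with $\beta(m)\le0$. Lemma \ref{lem:multiset} gives $\Gamma\le n/(N-1)\le2R+2$.
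\end{proof}

\subsection{Transferring an Elliptic Quadric}

Let $Q$ be a prime power and $H=\F_Q^4$. An elliptic quadric in $PG(3,Q)$ has $Q^2+1$ points, and every plane contains $1$ or $Q+1$ of them; see, e.g., \cite{CK}. Let $\cO\subseteq H$ be the cone over it, including $0$. Summing a character over the lines of $\cO$, we find that $|\cO|=Q^3-Q^2+Q$ and $\widehat{1_\cO}(\chi)\in\{Q-Q^2,Q\}$ for $\chi\ne\chi_0$. Therefore
\begin{equation}\label{eq:cone}
\phi:=1/Q+Q\delta_0-1_\cO\succeq0.
\end{equation}
The next lemma moves this property to $V$. It does not require $Q$ to be a power of $p$.

\begin{lemma}\label{lem:transfer}
Let $W$ be a finite abelian group with a surjective homomorphism $\pi\colon W\to V$. Let $\Psi\colon W\times H\to\Z_{\ge0}$ be positive definite, with $\sum_y\Psi(x,y)=M_1$ for every $x\in W$ and $\sum_x\Psi(x,0)\le M_2$. Then there is an even multiset $m$ in $V$ with
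\[
\beta(m)\le QM_2,\qquad\frac{M_1|W|}{Q+1}\le|m|\le\frac{M_1|W|}Q+QM_2.
\]
\end{lemma}

\begin{proof}
The function $m'(x)=\sum_{y\in\cO}\Psi(x,y)$ on $W$ is even. For any character $\chi$ of $W$ we have
\[
\widehat{m'}(\chi)=\frac{M_1}Q\sum_x\chi(x)+Q\sum_x\Psi(x,0)\chi(x)-\sum_{x,y}\Psi(x,y)\phi(y)\chi(x).
\]
The last sum is non-negative, since $\Psi(x,y)\phi(y)$ is positive definite by \eqref{eq:cone}. Hence $\widehat{m'}(\chi)\le QM_2$ for $\chi\ne\chi_0$, and $\widehat{m'}(\chi_0)\le M_1|W|/Q+QM_2$.

The same holds for the image of $\cO$ under any element of $GL_4(\F_Q)$. A uniformly random image contains a given vector with probability at least $(|\cO|-1)/(Q^4-1)=1/(Q+1)$. We may thus assume that $\widehat{m'}(\chi_0)\ge M_1|W|/(Q+1)$. Now let $m(z)=\sum_{\pi(x)=z}m'(x)$ and observe that $\widehat m(\chi)=\widehat{m'}(\chi\circ\pi)$.
\end{proof}

To construct $\Psi$ we need an integer-valued substitute for the triangular function $\max\{0,1-|z|/P\}$ whose values are small.

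\begin{lemma}\label{lem:coupling}
Let $P,\ell\ge2$ be integers, $Z=P\ell$ and $G_0=P\Z/Z\Z$. There are a positive integer $M=O(\log^6Z)$ and a positive definite $\psi\colon\Z/Z\Z\to\Z_{\ge0}$ such that
\begin{enumerate}
\item the sum of $\psi$ over each coset of $G_0$ is $M$,
\item $\psi$ is at most a sum of $2M$ indicator functions of intervals of length $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:laplace} for $G_0$, extended by zero to $\Z/Z\Z$. Put
\[
\kappa=|\sigma|*(\delta_{-P}+\delta_0+\delta_P)+3\|\sigma\|_1\delta_0.
\]
Then $\kappa$ is non-negative, positive definite and supported on $G_0$, with $\|\kappa\|_1=6\|\sigma\|_1$. Let $I$ be the random interval of \eqref{eq:interval} for $T=P$, let $J$ be distributed as $I_P$, and set
\[
\xi=\kappa*1_J+\sigma*1_I.
\]
As $I\subseteq(J-P)\cup J\cup(J+P)$, we have $|\sigma*1_I|\le\kappa*1_J$, so that $0\le\xi\le2\kappa*1_J$. The interval $J$ meets each coset of $G_0$ exactly once and $\sigma$ has sum zero. Hence $\xi$ has sum $\|\kappa\|_1$ on each coset. In particular, $\widehat\xi(\chi)\ge0$ whenever $\chi$ is trivial on $G_0$.

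If $\chi_\alpha$ is not trivial on $G_0$, then $\widehat\sigma(\chi_\alpha)\ge1$, and therefore
\[
\E\,\widehat\xi(\chi_\alpha)\ge\frac{D(\alpha)}{5\log_2(2Z)},\qquad|\widehat\xi(\chi_\alpha)|\le7\|\sigma\|_1D(\alpha).
\]
Apply Lemma \ref{lem:sample} to the variables $\re\widehat\xi(\chi_\alpha)/(7\|\sigma\|_1D(\alpha))$ for these $\alpha$, with $1/\eta=O(\log^2Z)$. We get $S=O(\log^5Z)$ outcomes $\xi_j$ for which $\psi(z)=\sum_j(\xi_j(z)+\xi_j(-z))$ is positive definite. Both properties hold with $M=2S\|\kappa\|_1$.
\end{proof}

\begin{proposition}\label{prop:approx}
There is an absolute constant $c_1$ with the following property. If the real numbers $X,Y>0$ satisfy $X\le N\le Y$ and $X^2\le Y\le X^4$, then there is an even multiset $m$ in $V$ with
\[
\beta(m)\le L^{c_1}X,\qquad L^{-c_1}\,Y/X\le|m|\le L^{c_1}\,Y/X.
\]
\end{proposition}

\begin{proof}
Since $X\le Y/X$, it suffices to apply Lemma \ref{lem:transfer} with $Q/X$, $|W|/Y$, $M_1$ and $M_2$ all lying between $L^{-O(1)}$ and $L^{O(1)}$.

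Suppose first that $L=\Lambda p$. Let $Q$ be the least power of $p$ with $Q\ge X$. Let $W$ be an $\F_p$-subspace of $H$ whose size is the least power of $p$ that is at least $Y$. It exists because $Y\le Q^4$, and it maps onto $V$ because $Y\ge N$. Take $\Psi(x,y)=\delta_0(x-y)$, for which $M_1=M_2=1$.

Now suppose that $L=\Lambda(\log4p)^K$, so that $L\ge2^K$. Let $P$ be the largest multiple of $p$ with $P\le Y^{1/K}$, and let $\ell$ be a prime with $X^{1/K}\le\ell\le2X^{1/K}$. Then $P\le\ell^4$ and $\ell\le2p$. Put $W=(\Z/P\Z)^K$ and $Q=\ell^K$. Then $W$ maps onto $V$, and we have $2^{-K}Y\le|W|\le Y$ and $X\le Q\le2^KX$. Identify the additive group of $H$ with $(\Z/\ell\Z)^{K\times4}$. With $\psi$ and $M=O(\log^64p)$ as in Lemma \ref{lem:coupling}, define
\[
\Psi(x,y)=\prod_{i=1}^K\prod_{j=1}^4\psi(\ell^jx_i-Py_{ij}).
\]
Each argument of $\psi$ is a well-defined homomorphism $W\times H\to\Z/P\ell\Z$, so $\Psi$ is positive definite. Property (1) gives $M_1=M^{4K}$.

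To bound $\sum_x\Psi(x,0)$, we claim that for any intervals $J_1,\ldots,J_4$ of length $P$ there are at most $16$ elements $z\in\Z/P\Z$ with $\ell^jz\in J_j$ for all $j$. Split each $J_j$ into two parts of diameter less than $P/2$. Suppose that $\ell^jz$ and $\ell^jz'$ lie in the same part for every $j$. Then $\alpha=(z-z')/P$ satisfies $\|\ell^{j-1}\alpha\|<1/(2\ell)$ for $j=1,\ldots,4$. This forces $\|\ell^3\alpha\|=\ell^3\|\alpha\|$, so $\|\alpha\|<\ell^{-4}\le1/P$ and $z=z'$. The claim follows.

By property (2) we may now take $M_2=(16(2M)^4)^K=(4M)^{4K}$. Both $M_1$ and $M_2$ are at most $L^{O(1)}$.
\end{proof}

\subsection{Adjusting the Length}

Proposition \ref{prop:approx} controls the length only up to a factor $L^{O(1)}$, and padding with random columns would destroy the bound on $\beta$. Instead, we make the multiset too large and subtract a function of the right sum that is nearly positive definite.

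\begin{lemma}\label{lem:length}
There is an absolute constant $c_2$ with the following property. Let $m_0$ be an even multiset in $V$ of size $n_0$, where $1\le n_0\le N$, and let $\beta_0\ge\max\{1,\beta(m_0)\}$. Then for every $n\ge\Lambda^{c_2}n_0$ there is a multiset $m$ in $V$ with $|m|=n$ and $\beta(m)\le10\beta_0n/n_0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:laplace} for $V$. Put $\nu=\delta_0-\sigma$, $h=\|\nu\|_1=O(\Lambda)$ and $\kappa=|\nu|+h\delta_0$. Then $\widehat\nu(\chi_0)=1$ and $-h\le\widehat\nu(\chi)\le0$ for $\chi\ne\chi_0$, while $0\le\widehat\kappa\le2h=\widehat\kappa(\chi_0)$. Let
\[
j=\left\lceil\frac n{2hn_0}\right\rceil,\qquad r=\left\lfloor\frac{(2hjn_0-n)N}{n_0}\right\rfloor<2hN.
\]
We choose $c_2$ so large that $n/(2hn_0)\ge R+2h$. Then $hj\le n/n_0$, and Lemma \ref{lem:BK} provides a positive definite multiset $\rho$ with $|\rho|=r$ and $\rho(0)\le j$. Define
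\[
b=\nu*m_0,\qquad m_1=j\,(\kappa*m_0)-\rho\,b.
\]
Since $0\le\rho\le j$ and $|b|\le\kappa*m_0$, the function $m_1$ is a multiset. We have $\widehat b\ge-h\beta_0$, that is, $b+h\beta_0\delta_0\succeq0$. Multiplying by $\rho$ gives $\widehat{\rho b}\ge-hj\beta_0$, and so $\beta(m_1)\le3hj\beta_0$.

It remains to estimate $|m_1|$. By Parseval's identity,
\[
|m_1|-n=\left(2hjn_0-n-\frac{rn_0}N\right)-\frac1N\sum_{\chi\ne\chi_0}\widehat\rho(\chi)\,\widehat b(\chi).
\]
The bracket lies in $[0,1)$, because $n_0\le N$. For $\chi\ne\chi_0$ we have $|\widehat{m_0}(\chi)|\le2\beta_0-\widehat{m_0}(\chi)$, and $\sum_\chi\widehat{m_0}(\chi)=Nm_0(0)\ge0$. Hence
\[
\frac1N\sum_{\chi\ne\chi_0}|\widehat b(\chi)|\le h\left(2\beta_0+\frac{n_0}N\right)\le3h\beta_0.
\]
We are free to compose $\rho$ with an element of $GL_K(\F_p)$. This group is transitive on the non-trivial characters, and the average of $\widehat\rho\ge0$ over them is at most $N\rho(0)/(N-1)\le2j$. For a suitable choice we therefore have $\big||m_1|-n\big|\le1+6hj\beta_0$. Adding or deleting that many points gives a multiset $m$ of size $n$ with $\beta(m)\le9hj\beta_0+1\le10\beta_0n/n_0$.
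\end{proof}

\begin{theorem}\label{thm:constr}
If $N^{2/3}\le n\le N$, then $\Gamma\le L^{O(1)}\max\{N/n,\,n^{1/3}\}$.
\end{theorem}

\begin{proof}
Let $E=\max\{N/n,n^{1/3}\}$ and $c=c_1+c_2$. If $n<L^{2c}E$, the claim follows from the trivial bound $\Gamma\le2n$. Otherwise, $X=L^cE$ and $Y=nE$ satisfy $X\le n\le N\le Y$ and $X^2\le Y\le E^4\le X^4$. Proposition \ref{prop:approx} gives an even multiset $m_0$ with
\[
\beta(m_0)\le L^{c+c_1}E,\qquad L^{-c-c_1}n\le|m_0|\le L^{-c_2}n.
\]
As $L\ge\Lambda$, Lemma \ref{lem:length} yields a multiset of size $n$ with $\beta(m)\le10L^{2c+2c_1}E$. By Lemma \ref{lem:multiset} and \eqref{eq:relations} we have $\Gamma\le\beta(m)+2$.
\end{proof}

\section{The Minimum Distance of Optimal Codes}\label{sec:optimal}

We now combine the bounds with the constructions.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that the following holds for all primes $p$ and all integers $s\ge1$ and $n\ge K\ge1$. Let $N=p^K$, let $L$ be as in \eqref{eq:L}, and write the largest minimum Lee distance of a linear code of rank $K$ in $(\Z/p^s\Z)^n$ as
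\[
\Phi(n,K,p^s)=p^{s-1}\ow_p\left(\frac N{N-1}\,n-\Gamma\right).
\]
\begin{enumerate}
\item If $n\le N^{2/3}$ and $n<N/12$, then
\[
c_0\min\left\{n,\sqrt{\frac{n\log N}{\log2n}}\right\}\le\Gamma\le\min\left\{n,\sqrt{2n\log N}\right\}+1.
\]
\item If $N^{2/3}\le n<N/12$, then
\[
c_0\max\left\{N/n,\,n^{1/3}\right\}\le\Gamma\le L^{O(1)}\max\left\{N/n,\,n^{1/3}\right\}.
\]
\item If $c_0n\ge N\log^7(4N)$, then $0\le\Gamma=O(\log^7(4N))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Theorem \ref{thm:WG} and Proposition \ref{prop:long}. The upper bounds on $\Gamma$ in (1) and (2) follow from \eqref{eq:random} and Theorem \ref{thm:constr}.

Let $n<N/12$. By Theorem \ref{thm:krein} we have $\Gamma\ge\frac13n^{1/3}$, so $3\Gamma+2\le9\Gamma$. Since $\Gamma\ge\lambda$, we may apply Theorem \ref{thm:cubic} with $t=\Gamma$ to an optimal code over $\F_p$. This gives $N(n-3\Gamma^2)\le27n^2\Gamma$, and hence
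\[
\Gamma\ge\min\left\{\sqrt{n/6},\ \frac N{54n}\right\}.
\]
For $n\ge N^{2/3}$ we obtain $\Gamma\ge N/(54n)$, which completes (2). For $n\le N^{2/3}$ we obtain $\Gamma\ge\sqrt n/54$, which proves (1) if $N\le(2n)^5$.

If $N>(2n)^5$, let
\[
k=\min\left\{\left\lceil\frac n2\right\rceil,\left\lfloor\frac{\log N}{5\log2n}\right\rfloor\right\}\ge1.
\]
Then $B_k\le(3n+1)^k\le(2n)^{2k}\le N^{2/5}$ and $\theta_k^2\ge kn/2$. Using $n-\lambda\le2n$, Theorem \ref{thm:LP} gives
\[
\Gamma\ge\lambda\ge\frac{\theta_k}{\sqrt3}-\frac{2nB_k}N\ge\sqrt{\frac{kn}6}-\frac1{(2n)^2}\ge\frac13\sqrt{\frac{kn}6}.
\]
Since $k\ge\min\{n/2,\log N/(10\log2n)\}$, the proof of (1) is complete.
\end{proof}

The two sides of (1) differ by a factor $O(\sqrt{\log2n})$. In (2), the factor $L^{O(1)}$ is polylogarithmic in $n$ if either $p$ or $K$ is bounded. In general we have
\[
\min\{\log p,\,K\log\log4p\}\le\sqrt{\log N\,\log\log4N},
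\]
so it is always $n^{o(1)}$.

As a consequence, Corollary \ref{cor:uniform} is essentially the best bound of the form $d_L(\cC)\le A(n-f(n,K))$ that holds over every ring $\Z/p^s\Z$.

\begin{corollary}\label{cor:sharp}
The following hold for every $s\ge1$.
\begin{enumerate}
\item For all large $n$ there is a prime $p$ with $\Phi(n,2,p^s)\ge A\big(n-n^{1/3}(\log n)^{O(1)}\big)$.
\item For all $n\ge K\ge3$ there is a prime $p$ with $\Phi(n,K,p^s)\ge A\big(n-O(\sqrt{nK\log n})\big)$.
\item If $n=p>K\ge3$, then $\Phi(n,K,p^s)\ge A\big(n-(K-1)\sqrt n-1\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:relations} we have $\Delta\le n/p+\max\{\lambda,0\}$. For (1), take $n^{2/3}\le p\le2n^{2/3}$. Then $N^{2/3}\le n\le N\le4n^{4/3}$ for large $n$, and Theorem \ref{thm:constr} applies with $L=O(\log^3n)$. For (2), take $\sqrt n\le p\le2\sqrt n$ and use \eqref{eq:random}. For (3), let $m$ consist of the points $(x,x^2,\ldots,x^K)$ with $x\in\F_p$. Weil's bound \cite{Wei} states that $|\sum_xe^{2\pi if(x)/p}|\le(\deg f-1)\sqrt p$ for $f\in\F_p[x]$ with $1\le\deg f<p$. Hence $\beta(m)\le(K-1)\sqrt p$, and Lemma \ref{lem:multiset} applies.
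\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not determine $\Gamma$ up to a constant factor. For $p=2$, doing so in part (1) would mean closing the gap between the Gilbert--Varshamov and linear programming bounds at low rate.

The theorem also leaves out the lengths from $N/12$ to $O(N\log^7N)$, and the lower bound $c_0n^{1/3}$ cannot extend over all of them. Indeed, for odd $p$, taking one column from each pair $\{x,-x\}$ of non-zero vectors gives $\Gamma=0$ at $n=(N-1)/2$. Now let $K=1$, and delete $r$ columns $a_1,\ldots,a_r$ from $(1,2,\ldots,(p-1)/2)$. Lemma \ref{lem:multiset} gives
\[
\Gamma\left(\frac{p-1}2-r,\,1,\,p\right)\le-\min_{\theta\in\mathbb{R}}\sum_{i=1}^r\cos(a_i\theta).
\]
Thus lower bounds on $\Gamma$ in this range imply lower bounds for Chowla's cosine problem, for which polynomial estimates were obtained only recently \cite{Bed,JMTZ}.
\end{remark}

\begin{thebibliography}{99}

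\bibitem{Ald} T.~L. Alderson. Bounds on MLDR codes over $\Z_{p^t}$. arXiv:2408.11107, 2024.

\bibitem{AR} N. Alon and Y. Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms}, 5:271--284, 1994.

\bibitem{AT} H. Astola and I. Tabus. On the linear programming bound for Lee-codes. arXiv:1406.3466, 2014.

\bibitem{Bal} I. Balla. Equiangular lines via matrix projection. arXiv:2110.15842, 2021.

\bibitem{BRST} I. Balla, E. R\"aty, B. Sudakov, and I. Tomon. Note on the second eigenvalue of regular graphs. arXiv:2311.07629, 2023.

\bibitem{BN} A. Barg and D. Nogin. Spectral approach to linear programming bounds on codes. \emph{Probl. Inf. Transm.}, 42:77--89, 2006.

\bibitem{BaW} J. Bariffi and V. Weger. Better bounds on the minimal Lee distance. \emph{SIAM J. Discrete Math.}, 2025. arXiv:2307.06079.

\bibitem{Bed} B. Bedert. Polynomial bounds for the Chowla cosine problem. arXiv:2509.05260, 2025.

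\bibitem{BK} A.~S. Belov and S.~V. Konyagin. An estimate of the free term of a non-negative trigonometric polynomial with integer coefficients. \emph{Izv. Math.}, 60:1123--1182, 1996.

\bibitem{Ber} E.~R. Berlekamp. \emph{Algebraic Coding Theory}. McGraw-Hill, 1968.

\bibitem{BW} E. Byrne and V. Weger. Bounds in the Lee metric and optimal codes. arXiv:2112.06635, 2021.

\bibitem{CK} A.~R. Calderbank and W.~M. Kantor. The geometry of two-weight codes. \emph{Bull. London Math. Soc.}, 18:97--122, 1986.

\bibitem{CW} J.~C.-Y. Chiang and J.~K. Wolf. On channels and codes for the Lee metric. \emph{Inform. and Control}, 19:159--173, 1971.

\bibitem{Del} P. Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

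\bibitem{Ihr} F. Ihringer. Approximately strongly regular graphs. \emph{Discrete Math.}, 346, 2023.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon, and S. Zhang. From small eigenvalues to large cuts, and Chowla's cosine problem. arXiv:2509.03490, 2025.

\bibitem{Lev} V.~I. Levenshtein. Universal bounds for codes and designs. In \emph{Handbook of Coding Theory}, pages 499--648. Elsevier, 1998.

\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H. Rumsey, and L.~R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory}, 23:157--166, 1977.

\bibitem{NS} M. Navon and A. Samorodnitsky. Linear programming bounds for codes via a covering argument. \emph{Discrete Comput. Geom.}, 41:199--207, 2009.

\bibitem{Pol} S.~C. Polak. Semidefinite programming bounds for Lee codes. \emph{Discrete Math.}, 342:2579--2589, 2019.

\bibitem{RST} E. R\"aty, B. Sudakov, and I. Tomon. Positive discrepancy, MaxCut, and eigenvalues of graphs. arXiv:2311.02070, 2023.

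\bibitem{SS} G. Solomon and J.~J. Stiffler. Algebraically punctured cyclic codes. \emph{Inform. and Control}, 8:170--179, 1965.

\bibitem{Tie} A. Tiet\"av\"ainen. Bounds for binary codes just outside the Plotkin range. \emph{Inform. and Control}, 47:85--93, 1980.

\bibitem{Wei} A. Weil. On some exponential sums. \emph{Proc. Nat. Acad. Sci. USA}, 34:204--207, 1948.

\bibitem{WG} A.~D. Wyner and R.~L. Graham. An upper bound on minimum distance for a $k$-ary code. \emph{Inform. and Control}, 13:46--52, 1968.

\end{thebibliography}

\end{document}
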